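# Spectral distance on the quantum groups $G_q$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Since Connes' paper [7], a spectral triple $(\mathcal A,\mathcal H,\mathcal D)$ has been read as a metric space, the distance between two states being

$$
d_{\mathcal D}(\varphi,\psi):=\sup\big\{\,|\varphi(f)-\psi(f)| \,:\, f=f^*\in\mathcal A,\ \|[\mathcal D,f]\|\le 1\,\big\}. \tag{1.1}
$$

Following Rieffel [21], the triple defines a *compact quantum metric space* when $d_{\mathcal D}$ is a metric inducing the weak\* topology on the states. This is not part of the definition of a spectral triple, and deciding it for the natural examples is a basic problem of the subject [22]. It holds for the isospectral $\theta$-deformations [15], and for word lengths on hyperbolic groups [20] and on groups of polynomial growth [6].

The other main family of examples consists of the Drinfeld–Jimbo deformations $G_q$ of compact Lie groups. On $SU_q(2)$, equivariant triples were built by Chakraborty and Pal [5] and by Dąbrowski, Landi, Sitarz, van Suijlekom and Várilly [9]. The second one is isospectral to the round 3-sphere, and Neshveyev and Tuset [18] extended it to every $G_q$.

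The known metric results on $q$-deformed spaces concern other objects. Operators with exponentially growing spectrum give compact quantum metrics on the standard Podleś sphere [1] and on quantum projective spaces [17]. Twisted commutators are used on $SU_q(2)$ in [13] and on quantum groups of rapid decay in [4]. Triples coming from C\*-extensions are treated in [10], and invariant Lip-norms not defined by a Dirac operator in [16]. The analysis of length functions in [2] assumes Kac type, which excludes $G_q$. To our knowledge, the question has remained open for the triples of [5, 9, 18], even on $SU_q(2)$.

We show that the answer is negative for every $G$ and every $0<q<1$: **the Haar state and the counit are at infinite distance**. Moreover, no bounded perturbation of $\mathcal D$ gives a compact quantum metric space. The proof applies to every biequivariant operator with bounded commutators, whatever its spectrum and its finite-dimensional spinor module.

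The starting point is the method by which Levy computes the spectral action on $SU_q(2)$ in [14, Chapter 3], a joint work with Iochum and Sitarz [11] that builds on [8, 9]. There, monomials are expanded into shifts of the spin, and the spinorial part of $\mathcal D$ is moved across them with an exponentially small error. For residues such errors can be dropped. For norms they must be bounded uniformly in the degree of the monomial, and in higher rank this must be done without explicit Clebsch–Gordan coefficients. We use the braiding and the partial quantum trace instead. The second tool is borrowed from Izumi's work on Poisson boundaries [12], and estimates related to ours appear in [23, 3].

Section 2 fixes the conventions. The main theorem is stated and proved in section 3, assuming an estimate on intertwiners which is established in section 4. Section 5 deals with the two triples on $SU_q(2)$ and with the commutative case.

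## 2 The $G_q$ triples

### 2.1 Notations

Let $G$ be a simply connected simple compact Lie group with maximal torus $\mathbb T$, simple roots $\alpha_i$ and Weyl vector $\rho$. Short roots have $(\alpha,\alpha)=2$, so that $(\rho,\alpha_i)\ge1$. We fix $0<q<1$. The facts in this subsection are standard, and our conventions are those of [19].

*The modules:*

The coproduct of $\mathcal U_q(\mathfrak g)$ is given by

$$
\Delta K_i=K_i\otimes K_i,\qquad \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
$$

A *module* is a finite-dimensional unitary module of type 1, and $V_\lambda$ is the irreducible one with highest weight $\lambda$. The summands of $V_\nu\otimes V_\lambda$ are of the form $V_{\lambda+\gamma}$ with $\gamma$ a weight of $V_\nu$. The multiplicity of $V_{\lambda+\gamma}$ is at most that of $\gamma$ in $V_\nu$. The summand $V_{\lambda+\nu}$ is called the Cartan component.

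Put $V:=V_\rho$. Let $(e_k)$ be an orthonormal basis of weight vectors of $V$, with weights $\gamma_k$, such that $\zeta:=e_0$ has the lowest weight $-\rho$. We write

$$
p:=|\zeta\rangle\langle\zeta|,\qquad \zeta_n:=\zeta^{\otimes n},
$$

and identify $V_{n\rho}$ with the submodule of $V^{\otimes n}$ generated by $\zeta_n$.

*The braiding:*

The $R$-matrix gives natural intertwiners $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$ which satisfy the hexagon identities and $\sigma_{X,Y}^*=\sigma_{Y,X}$. If $y$ has weight $\gamma$, then

$$
\sigma(\zeta_n\otimes y)=q^{-n(\rho,\gamma)}\,y\otimes\zeta_n. \tag{2.1}
$$

With $c_\mu:=(\mu,\mu+2\rho)$,

$$
\sigma^*\sigma=q^{\,c_\mu-c_\nu-c_\lambda}\quad\text{on }V_\mu\subset V_\nu\otimes V_\lambda. \tag{2.2}
$$

*The partial trace:*

For an operator $T$ on $X\otimes Y$, let

$$
\operatorname{tr}_X(T):=\sum_e q^{2(\rho,\operatorname{wt}e)}\,\langle e|T|e\rangle, \tag{2.3}
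$$

where $e$ runs through an orthonormal basis of weight vectors of $X$. This map is completely positive and sends intertwiners of $X\otimes Y$ to intertwiners of $Y$. It sends the projection onto a copy of $V_\mu$ in $X\otimes V_\lambda$ to the scalar $d_\mu/d_\lambda$, where

$$
d_\lambda=q^{-2(\lambda,\rho)}\,\kappa(\lambda),\qquad \kappa(\lambda):=\prod_{\alpha>0}\frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}, \tag{2.4}
$$

is the quantum dimension. The function $\kappa$ is bounded, and $\kappa(\lambda+\rho)\ge\kappa(\lambda)\ge1$.

*The algebra:*

The \*-algebra $\mathcal A:=\mathcal O(G_q)$ is spanned by the matrix coefficients $u^X_{\xi,\eta}=\langle\xi,\cdot\,\eta\rangle$, with product

$$
u^X_{\xi,\eta}\,u^Y_{\xi',\eta'}=u^{X\otimes Y}_{\xi\otimes\xi',\,\eta\otimes\eta'}.
$$

The Haar state is $h(u^X_{\xi,\eta})=\langle\xi,E\eta\rangle$, where $E$ is the projection onto the invariant vectors of $X$. Its GNS space is $L^2(G_q)=\bigoplus_\lambda\overline{V_\lambda}\otimes V_\lambda$, the second factor carrying the index $\eta$ and its original scalar product.

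The normal extension of $h$ to the von Neumann algebra $\mathcal A''$ is faithful. Since $G_q$ is coamenable, the norm closure $C(G_q)$ of $\mathcal A$ has $C(\mathbb T)$ as a quotient. In particular the counit $\varepsilon$ is a state. We call a state *normal* if it is given by a density operator on $L^2(G_q)$.

### 2.2 The Dirac operators

Let $S$ be a module, $\mathcal H:=L^2(G_q)\otimes S$ and $\mathcal H^\infty:=\mathcal A\otimes S$. The algebra acts by left multiplication. Any family of selfadjoint operators $D_\lambda$ on $V_\lambda\otimes S$ defines an essentially selfadjoint operator on $\mathcal H^\infty$,

$$
\mathcal D=\bigoplus_\lambda 1\otimes D_\lambda . \tag{2.5}
$$

**Definition 2.1.** The operator (2.5) is a *biequivariant Dirac operator* if every $D_\lambda$ is an intertwiner and $[\mathcal D,f]$ is bounded for every $f\in\mathcal A$.

The Neshveyev–Tuset operator is an example. There $S$ is the spinor module and $D_\lambda$ is the classical Dirac operator conjugated by a unitary Drinfeld twist, hence an intertwiner. The boundedness of the commutators is the main theorem of [18]. For $G=SU(2)$ this is the triple of [9]. Another example is $S=\mathbb C$ and $D_\lambda=\ell(\lambda)$, for any length function $\ell$ on the dual of $G_q$.

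For a module $X$, let $D_X$ be the operator on $X\otimes S$ equal to $D_\lambda$ on $V_\lambda\otimes S$ for each irreducible summand $V_\lambda$ of $X$. It commutes with $t\otimes 1$ for every intertwiner $t$ of $X$.

Let $U_n$ be the unitary on $V^{\otimes n}\otimes\mathcal H$ whose entries are the matrix coefficients of $V^{\otimes n}$. It is the ordered product of $n$ copies of $U_1$, one for each factor $V$. Put

$$
\mathcal D_n:=U_n^*(1\otimes\mathcal D)U_n.
$$

From now on, $C$ denotes positive constants depending only on $G$, $q$, $S$ and $\mathcal D$.

**Lemma 2.2.** *Let $\mathcal D$ be of the form (2.5).*

*(i) On the block $\lambda$, the operator $\mathcal D_n$ acts as the identity on $\overline{V_\lambda}$ and as $D_{V^{\otimes n}\otimes V_\lambda}$ on $V^{\otimes n}\otimes V_\lambda\otimes S$.*

*(ii) If $\mathcal D$ has bounded commutators with $\mathcal A$, then $\|D_{V^{\otimes n}\otimes V_\lambda}-1\otimes D_\lambda\|\le Cn$.*

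*Proof.* (i) Let $(e_I)$ be an orthonormal basis of $V^{\otimes n}$. For $e\in V^{\otimes n}$,

$$
U_n(e\otimes u_{\xi,\eta}\otimes s)=\sum_I e_I\otimes u_{e_I\otimes\xi,\,e\otimes\eta}\otimes s .
$$

On the right-hand side, $\mathcal D$ acts by applying $D_{V^{\otimes n}\otimes V_\lambda}$ to $e\otimes\eta\otimes s$.

(ii) We have $\mathcal D_n-1\otimes\mathcal D=U_n^*[1\otimes\mathcal D,U_n]$. By the Leibniz rule its norm is at most $n\|[1\otimes\mathcal D,U_1]\|$. ∎

## 3 The spectral distance

**Theorem 3.1.** *Let $0<q<1$ and let $\mathcal D$ be a biequivariant Dirac operator on $G_q$. Let $\varphi$ be a state of $C(G_q)$ which factors through $C(\mathbb T)$, and let $\psi$ be a normal state.*

*(i) We have $d_{\mathcal D}(\varphi,\psi)=\infty$. In particular $d_{\mathcal D}(\varepsilon,h)=\infty$.*

*(ii) For every bounded selfadjoint operator $A$ on $\mathcal H$,*

$$
d_{\mathcal D+A}(\varphi,\psi)\ge (C+\|A\|)^{-1}.
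$$

*Consequently, neither $\mathcal D$ nor any of its bounded perturbations defines a compact quantum metric space.*

**Remark 3.2.** Replacing $\mathcal A$ by a larger algebra of Lipschitz elements only increases (1.1), so the theorem holds for any such choice. Part (ii) covers the inner fluctuations of $\mathcal D$, with or without a reality operator.

**Remark 3.3.** The infinite distance does not come from elements commuting with $\mathcal D$. Suppose that $\mathcal D$ has compact resolvent, and let $s\in S$ be an eigenvector of $D_0$. The map $f\mapsto f\otimes s$ embeds the subalgebra $\{f\in\mathcal A:[\mathcal D,f]=0\}$ into an eigenspace of $\mathcal D$. This subalgebra is thus finite-dimensional. Since $\mathcal A$ has no zero divisors, it consists of scalars.

### 3.1 Computation of commutators

Our test functions are built from the single matrix coefficient

$$
w:=u^V_{\zeta,\zeta},\qquad y_n:=w^n\,w^{*n}\in\mathcal A .
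$$

Since $w^n=\langle\zeta_n|U_n|\zeta_n\rangle$, the element $w$ is a contraction and $1=y_0\ge y_1\ge y_2\ge\dots\ge0$.

**Definition 3.4.** An operator of the form (2.5) satisfies $(H)$ if there are $C>0$ and $0<\theta<1$ such that, for all $\lambda$, all $0\le m\le n$ and all $x\in V_\lambda\otimes S$,

$$
\big\|(1-p^{\otimes(n-m)}\otimes1)\,D_{V^{\otimes n}\otimes V_\lambda}(\zeta_n\otimes x)\big\|\le C\,n\,\theta^{m}\,\|x\|.
$$

In words, $\mathcal D$ leaves all but the last few factors of $\zeta_n$ almost unchanged.

**Lemma 3.5.** *Every biequivariant Dirac operator satisfies $(H)$.*

*Proof.* The vector $(1\otimes D_\lambda)(\zeta_n\otimes x)$ is killed by $1-p^{\otimes(n-m)}\otimes 1$. So we may replace $D_{V^{\otimes n}\otimes V_\lambda}$ by

$$
T:=D_{V^{\otimes n}\otimes V_\lambda}-1\otimes D_\lambda.
$$

This is an intertwiner which preserves $V_{n\rho}\otimes V_\lambda\otimes S$, and $\|T\|\le Cn$ by Lemma 2.2. Theorem 4.1 below gives $(H)$ with $\theta=q^{1/4}$. ∎

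The Leibniz rule bounds each $[\mathcal D,y_n]$ by $Cn$. The next result says that these commutators are almost orthogonal.

**Proposition 3.6.** *If $\mathcal D$ satisfies $(H)$, then for every finitely supported sequence of scalars $(t_n)_{n\ge1}$,*

$$
\Big\|\Big[\mathcal D,\sum_n t_n\,y_n\Big]\Big\|\le C\,\sup_n\,n\,|t_n| .
$$

*Proof.* For $0\le a<n$, define

$$
Q_{n,a}:=p^{\otimes a}\otimes(1-p)\otimes1^{\otimes(n-1-a)},\qquad G_{n,a}:=Q_{n,a}\,\mathcal D_n|\zeta_n\rangle .
$$

Then $1=p^{\otimes n}+\sum_aQ_{n,a}$. By Lemma 2.2 (i) and $(H)$ with $m=n-1-a$, the operator $G_{n,a}:\mathcal H\to V^{\otimes n}\otimes\mathcal H$ has norm at most $Cn\theta^{\,n-1-a}$.

Let $U_j'$ denote $U_j$ acting on $\mathcal H$ and on the last $j$ factors of $V^{\otimes(n+j)}$. Since $U_{n+j}=U_nU'_j$, we have $\mathcal D_nU_j'=U_j'\mathcal D_{n+j}$. Therefore $G_{n,a}w^j=\langle\zeta_j|U'_j\,G_{n+j,a}$, the bra being taken on those last $j$ factors. This gives

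$$
\|G_{n,a}\,w^j\|\le C\,(n+j)\,\theta^{\,n-1-a+j},\qquad j\ge0. \tag{3.1}
$$

Next, let $B:=\langle\zeta|U_1(1-p):V\otimes\mathcal H\to\mathcal H$. Unitarity of $U_1$ gives $BB^*=1-ww^*$, hence

$$
\sum_{j<J}w^jB\,(w^jB)^*=1-w^Jw^{*J}\le 1. \tag{3.2}
$$

For $e\in V$ and $e'\in V^{\otimes(n-1-a)}$ we have $u_{\zeta_n,\,\zeta_a\otimes e\otimes e'}=w^a\,u_{\zeta,e}\,u_{\zeta_{n-1-a},\,e'}$. Thus

$$
\langle\zeta_n|U_nQ_{n,a}=w^aB\,L_{n,a},
$$

where $L_{n,a}:V^{\otimes n}\otimes\mathcal H\to V\otimes\mathcal H$ is the contraction which applies $\langle\zeta_a|$ to the first $a$ factors and $\langle\zeta_{n-1-a}|U_{n-1-a}$ to the last $n-1-a$ factors and $\mathcal H$.

On $\mathcal H^\infty$ we have $\mathcal Dw^n=\langle\zeta_n|U_n\mathcal D_n|\zeta_n\rangle$. Inserting $1=p^{\otimes n}+\sum_aQ_{n,a}$ after $U_n$, we obtain

$$
\mathcal D\,y_n=w^n\,\tau_n\,w^{*n}+Z_n,
$$

where

$$
\tau_n:=\langle\zeta_n|\mathcal D_n|\zeta_n\rangle,\qquad Z_n:=\sum_{a=0}^{n-1}w^aB\,L_{n,a}\,G_{n,a}\,w^{*n}.
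$$

The operator $\tau_n$ is symmetric on $\mathcal H^\infty$. Taking adjoints and subtracting, the terms containing it cancel:

$$
[\mathcal D,y_n]=Z_n-Z_n^* .
$$

By (3.1) and (3.2), $G_{n,a}=\sum_{j\ge0}G_{n,a}\,w^jB\,(w^jB)^*$, the series converging in norm. Writing $a=n-1-i$, we get

$$
\sum_nt_nZ_n=\sum_{i,j\ge0}\ \sum_{n>i}\ \big(w^{n-1-i}B\big)\ \big(t_n\,L_{n,n-1-i}\,G_{n,n-1-i}\,w^jB\big)\ \big(w^{n+j}B\big)^* .
$$

For fixed $i$ and $j$, the sum over $n$ is the product of a row, a diagonal matrix and a column of operators. The row and the column are contractions by (3.2). By (3.1), the diagonal matrix has norm at most

$$
C\,\theta^{i+j}\sup_n\,(n+j)|t_n|\le C\,(1+j)\,\theta^{i+j}\sup_n n|t_n| .
$$

This is summable over $i$ and $j$. The same bound holds for $\sum_n t_nZ_n^*$. ∎

**Lemma 3.7.** *If $\varphi$ factors through $C(\mathbb T)$, then $\varphi(y_n)=1$ for all $n$. If $\psi$ is normal, then $\psi(y_n)\to0$.*

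*Proof.* The restriction of $w$ to $\mathbb T$ is a character of $\mathbb T$, so $y_n$ restricts to $1$.

The module $V_{n\rho}$ is self-conjugate. Thus $w^{*n}$ is a matrix coefficient of $V_{n\rho}$ between highest weight vectors. As $\varepsilon(w^{*n})=1$, it equals $u_{v,v}$ for a unit highest weight vector $v$. Hence $h(y_n)$ is the squared norm of the invariant component of $\zeta_n\otimes v$. Lemma 4.2, with $\lambda=n\rho$ and $r=2n(\rho,\rho)$, gives

$$
h(y_n)\le Cq^{2n(\rho,\rho)}. \tag{3.3}
$$

The decreasing sequence $(y_n)$ has a strong limit $y_\infty\ge 0$ in $\mathcal A''$, and $h(y_\infty)=0$. By faithfulness $y_\infty=0$. ∎

### 3.2 Proof of the main result

*Proof of Theorem 3.1.* By Lemma 3.5, Proposition 3.6 applies.

(i) Let

$$
f_N:=\sum_{n=1}^N\frac{y_n}{n} .
$$

Then $\|[\mathcal D,f_N]\|\le C$ uniformly in $N$. By Lemma 3.7,

$$
\varphi(f_N)-\psi(f_N)=\sum_{n=1}^N\frac{1-\psi(y_n)}{n}\longrightarrow\infty .
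$$

(ii) Let $g_N:=\frac1N\sum_{n=N+1}^{2N}y_n$. Then $\|[\mathcal D,g_N]\|\le C$. Since $0\le g_N\le1$, we also have $\|[A,g_N]\|=\|[A,g_N-\frac12]\|\le\|A\|$. As $\varphi(g_N)-\psi(g_N)\to1$, the inequality follows.

Finally, $C(G_q)$ acts faithfully on $L^2(G_q)$, so the normal states are weak\* dense in the state space. By (ii) they all stay at a fixed positive distance from $\varepsilon$. Hence $d_{\mathcal D+A}$ does not induce the weak\* topology. ∎

## 4 Asymptotics of intertwiners

This section is independent of the Dirac operator. Throughout, $X:=V_\lambda\otimes S$. Every irreducible summand $V_{\lambda'}$ of $X$ satisfies

$$
|(\lambda'-\lambda,\rho)|\le s_0, \tag{4.1}
$$

with $s_0$ depending only on $S$. No constant below depends on $\lambda$, which may in particular lie on a wall of the Weyl chamber.

**Theorem 4.1.** *For all $0\le m\le n$, every intertwiner $T$ of $V_{n\rho}\otimes X$ and every $x\in X$,*

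$$
\big\|(1-p^{\otimes(n-m)}\otimes1)\,T(\zeta_n\otimes x)\big\|\le C\,q^{m/4}\,\|T\|\,\|x\| .
$$

We first locate $\zeta_n\otimes x$ in the decomposition of $V_{n\rho}\otimes X$ into irreducibles. We then remove the factors of $\zeta_n$ one at a time.

### 4.1 Cartan components

**Lemma 4.2.** *Let $r\in\mathbb R$. Let $E^r$ be the projection of $V_{n\rho}\otimes V_\lambda$ onto the sum of the summands $V_\mu$ with $(\mu,\rho)\le(n\rho+\lambda,\rho)-r$. Then for $x\in V_\lambda$,*

$$
\|E^r(\zeta_n\otimes x)\|^2\le Cq^r\|x\|^2 .
$$

*Proof.* Let $E_\beta$ be the isotypic projection of type $\mu=n\rho+\lambda-\beta$. The multiplicity of $V_\mu$ is at most the Kostant partition function $\wp(\beta)$. All terms in the sum (2.3) for $\operatorname{tr}_{V_{n\rho}}(E_\beta)$ are positive. Keeping only $e=\zeta_n$, we get

$$
q^{-2n(\rho,\rho)}\,\|E_\beta(\zeta_n\otimes x)\|^2\le\wp(\beta)\,\frac{d_\mu}{d_\lambda}\,\|x\|^2 .
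$$

By (2.4), $\|E_\beta(\zeta_n\otimes x)\|^2\le C\wp(\beta)\,q^{2(\beta,\rho)}\|x\|^2$. We now sum over $(\beta,\rho)\ge r$ and use

$$
\sum_\beta\wp(\beta)\,q^{(\beta,\rho)}=\prod_{\alpha>0}\big(1-q^{(\alpha,\rho)}\big)^{-1}<\infty . \qquad ∎
$$

For a module $Y$, consider the positive intertwiner of $V\otimes Y$

$$
M_Y:=(\sigma_{V,Y}^*\sigma_{V,Y})^{-1},\qquad\text{so that}\quad \langle z,M_Yz\rangle=\|\sigma_{Y,V}^{-1}z\|^2 .
$$

By (2.2), the eigenvalue of $M_{V_\mu}$ on $V_{\mu+\gamma}$ is

$$
q^{-2(\mu,\rho)}\;q^{\,2(\mu,\rho-\gamma)+c_\rho-c_\gamma}. \tag{4.2}
$$

For a weight $\gamma$ of $V$ we have $(\mu,\rho-\gamma)\ge0$ and $c_\gamma\le c_\rho$. So the largest eigenvalue is $q^{-2(\mu,\rho)}$, attained on the Cartan component.

Let $P_n$ be the projection of $V\otimes V_{n\rho}$ onto $V_{(n+1)\rho}$, and put $N_n:=q^{2n(\rho,\rho)}M_{V_{n\rho}}$.

**Lemma 4.3.** *The following estimates hold.*

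*(i) $P_n\le N_n\le P_n+q^{2n}$.*

*(ii) $\langle e_k\otimes\zeta_n,\,N_n(e_k\otimes\zeta_n)\rangle\le q^{2n}$ for $k\ne0$.*

*(iii) $M_{V_{n\rho}\otimes X}\le C\,q^{-2(n\rho+\lambda,\rho)}\,N_n\otimes1$.*

*Proof.* (i) Apply (4.2) with $\mu=n\rho$, noting that $(\rho,\rho-\gamma)\ge1$ for $\gamma\ne\rho$.

(ii) By (2.1), $\sigma_{V_{n\rho},V}^{-1}(e_k\otimes\zeta_n)=q^{n(\rho,\gamma_k)}\zeta_n\otimes e_k$. So the left-hand side equals $q^{2n(\rho,\rho+\gamma_k)}$, and $(\rho,\rho+\gamma_k)\ge1$ for $k\neq 0$.

(iii) The hexagon identity gives

$$
\sigma_{V_{n\rho}\otimes X,V}^{-1}=(1\otimes\sigma_{X,V}^{-1})(\sigma_{V_{n\rho},V}^{-1}\otimes1).
$$

Hence $M_{V_{n\rho}\otimes X}\le\|M_X\|\,M_{V_{n\rho}}\otimes1$. By (4.1) and (4.2), $\|M_X\|\le Cq^{-2(\lambda,\rho)}$. ∎

### 4.2 Removal of one factor

**Lemma 4.4.** *Let $n\ge1$ and let $T$ be an intertwiner of $V_{n\rho}\otimes X$. Then, with $p$ acting on the first factor of $V^{\otimes n}$,*

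$$
\|((1-p)\otimes1)\,T(\zeta_n\otimes x)\|\le Cq^{n/4}\,\|T\|\,\|x\| .
$$

*Proof.* We may assume $\|T\|=\|x\|=1$. Put $Y:=V_{n\rho}\otimes X$ and $z:=\zeta_n\otimes x$. Let $\Pi$ be the projection of $Y$ onto the sum of the summands $V_\mu$ with

$$
(\mu,\rho)>(n\rho+\lambda,\rho)-\tfrac n2 .
$$

Applying Lemma 4.2 to each irreducible summand of $X$ and using (4.1), we get

$$
\|\Pi z\|^2\ge1-Cq^{n/2}. \tag{4.3}
$$

Let $R$ be the projection of $V\otimes Y$ onto the sum of the Cartan components of $V\otimes V_\mu$, over all $V_\mu\subset\Pi Y$. It commutes with $1\otimes T$, because $T$ acts only on the multiplicity spaces of $Y$.

The operator $M_Y$ commutes with $R$. By (4.2), it is at least $q^{-2(n\rho+\lambda,\rho)+n}$ on the range of $R$. Lemma 4.3 (iii) then gives

$$
R\le C\,q^{-n}\,N_n\otimes1 .
$$

With Lemma 4.3 (i) and (ii), this implies

$$
\|R\,(1-P_n\otimes1)\|^2\le Cq^n,\qquad \|R(e_k\otimes z)\|^2\le Cq^n\quad(k\ne0). \tag{4.4}
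$$

By (2.4), $d_{\mu+\rho}\ge q^{-2(\rho,\rho)}d_\mu$, so $\operatorname{tr}_V(R)\ge q^{-2(\rho,\rho)}\Pi$. Evaluating on $z$,

$$
\sum_kq^{2(\rho,\gamma_k)}\,\|R(e_k\otimes z)\|^2\ge q^{-2(\rho,\rho)}\,\|\Pi z\|^2 .
$$

The term $k=0$ has the coefficient $q^{-2(\rho,\rho)}$, and the other terms are bounded by (4.4). With (4.3), we find $\|R(\zeta\otimes z)\|^2\ge1-Cq^{n/2}$. Since $R$ is a projection,

$$
\|(1-R)(\zeta\otimes z)\|\le Cq^{n/4}.
$$

Applying $1\otimes T$, the same bound holds with $Tz$ in place of $z$. By the first estimate in (4.4), the vector $\zeta\otimes Tz$ therefore lies within $Cq^{n/4}$ of

$$
V_{(n+1)\rho}\otimes X\ \subset\ V_{2\rho}\otimes V^{\otimes(n-1)}\otimes X .
$$

On $V_{2\rho}$ the braiding $\sigma_{V,V}$ is the scalar $q^{(\rho,\rho)}$, by (2.1). Hence

$$
\big\|(\sigma_{V,V}\otimes1-q^{(\rho,\rho)})(\zeta\otimes Tz)\big\|\le Cq^{n/4}.
$$

Write $Tz=\sum_ke_k\otimes z_k$. By (2.1), the vector inside the norm is

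$$
\sum_kq^{-(\rho,\gamma_k)}\,e_k\otimes\zeta\otimes z_k\;-\;q^{(\rho,\rho)}\,\zeta\otimes Tz .
$$

Applying $1-p$ to the first factor gives $\sum_{k\ne0}\|z_k\|^2\le Cq^{n/2}$, which is the claim. ∎

**Lemma 4.5.** *Let $n\ge1$ and let $T$ be an intertwiner of $V_{n\rho}\otimes X$. There is an intertwiner $T'$ of $V_{(n-1)\rho}\otimes X$ with $\|T'\|\le\|T\|$ such that, for all $x\in X$,*

$$
\big\|T(\zeta_n\otimes x)-\zeta\otimes T'(\zeta_{n-1}\otimes x)\big\|\le Cq^{n/4}\,\|T\|\,\|x\| .
$$

*Proof.* Extend $T$ by zero to $V\otimes V_{(n-1)\rho}\otimes X$, and set

$$
T':=\frac{d_{(n-1)\rho}}{d_{n\rho}}\ \operatorname{tr}_V(T).
$$

The map $T\mapsto T'$ is unital and completely positive, hence contractive.

For $k\ne0$, Lemma 4.3 (i) and (ii) give $\|P_{n-1}(e_k\otimes\zeta_{n-1})\|\le q^{n-1}$. So the terms $k\neq0$ of (2.3) contribute at most $Cq^n\|T\|\|x\|$ to the norm of $T'(\zeta_{n-1}\otimes x)$. The term $k=0$ equals

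$$
\frac{\kappa((n-1)\rho)}{\kappa(n\rho)}\ \langle\zeta|\,T(\zeta_n\otimes x),
$$

and the prefactor is $1+O(q^{2n})$ by (2.4). Thus $\zeta\otimes T'(\zeta_{n-1}\otimes x)$ is within $Cq^n\|T\|\|x\|$ of $(p\otimes1)T(\zeta_n\otimes x)$. Lemma 4.4 completes the proof. ∎

*Proof of Theorem 4.1.* Apply Lemma 4.5 $n-m$ times. The norms of the successive intertwiners do not increase. We obtain an intertwiner $T''$ of $V_{m\rho}\otimes X$ such that

$$
\big\|T(\zeta_n\otimes x)-\zeta_{n-m}\otimes T''(\zeta_m\otimes x)\big\|\le C\sum_{j>m}q^{j/4}\,\|T\|\,\|x\| .
$$

The vector $\zeta_{n-m}\otimes T''(\zeta_m\otimes x)$ is killed by $1-p^{\otimes(n-m)}\otimes1$. ∎

## 5 Examples

### 5.1 The isospectral triple on $SU_q(2)$

We use the generators $a,b$ of [9, 14], for which $ba=q\,ab$ and $aa^*+bb^*=1$. Then $w=a$ and

$$
y_n=\prod_{i=0}^{n-1}\big(1-q^{-2i}\,bb^*\big).
$$

Let $\omega_k$ be the vector state of the $k$-th basis vector in the representation $\pi_+$ of [14], on which $bb^*=q^{2k}$. We have $\omega_k(y_n)\ge\prod_{i\ge1}(1-q^{2i})>0$ for $n\le k$. By (3.3), $h(f_k)$ is bounded. Testing (1.1) on $f_k$ gives a constant $c>0$ such that

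$$
d_{\mathcal D}(h,\omega_k)\ge c\,\log k\qquad\text{for large }k .
$$

By the residue formula recalled in [14, Chapter 3], the normalized noncommutative integral

$$
f\mapsto\tfrac12\operatorname*{Res}_{s=3}\operatorname{Tr}\big(f|\mathcal D|^{-s}\big)
$$

is the Haar measure of the circle $\mathbb T$. So the volume state of this geometry is at infinite distance from every normal state.

### 5.2 The Chakraborty–Pal triple

The operator of [5] is equivariant on one side only, so Definition 2.1 does not cover it. Here $S=\mathbb C$ and the dominant weights are $l\rho$ with $l\ge 0$. Up to a sign and the automorphism of $\mathcal A$ which fixes $a$ and exchanges $b$ and $b^*$, the operator is (2.5) with

$$
D_{l\rho}=(l+1)(2p_l-1),
$$

where $p_l$ is the projection onto the lowest weight vector of $V_{l\rho}$.

**Proposition 5.1.** *This operator satisfies $(H)$. The conclusions of Theorem 3.1 therefore hold for it.*

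*Proof.* The family $l+1$ is a biequivariant Dirac operator, so it satisfies $(H)$ by Lemma 3.5. It remains to treat the family $(l+1)p_l$.

Let $x\in V_{l\rho}$ be a unit vector of weight $(2r-l)\rho$, with $0\le r\le l$. On $\zeta_n\otimes x$, the extension of this family to $V_{n\rho}\otimes V_{l\rho}$ acts as $(n+l-2r+1)E$. Here $E$ is the projection onto the summand $V_{(n+l-2r)\rho}$, taken to be zero if there is no such summand.

For $r=0$ we have $E(\zeta_n\otimes x)=\zeta_n\otimes x$, which does not contribute to $(H)$. Let $r\ge1$. By (2.1), $\|\sigma(\zeta_n\otimes x)\|^2=q^{n(l-2r)}$. By (2.2), $\sigma^*\sigma$ equals $q^{\,nl-2r(n+l+1)+2r^2}$ on the range of $E$. Hence

$$
\|E(\zeta_n\otimes x)\|^2\le q^{2r(l+1-r)}\le q^{2l}.
$$

Combining this with Theorem 4.1 applied to $E$, the left-hand side of $(H)$ is at most

$$
(n+l+1)\min\big(Cq^{m/4},\,q^{l}\big)\le C\,(n+l+1)\,q^{m/8}q^{l/2}\le C\,n\,q^{m/8}.
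$$

Different values of $r$ give vectors of different weights, which are orthogonal. So the bound holds for all unit vectors $x$. The proof of Theorem 3.1 used $\mathcal D$ only through $(H)$. ∎

### 5.3 The commutative case

For $q=1$, the Neshveyev–Tuset triple is the spin geometry of $G$. Then $d_{\mathcal D}$ is the Kantorovich distance between probability measures, which is bounded and induces the weak\* topology. Within this family, a compact quantum metric space is thus obtained if and only if $q=1$.

The functions $f_N$ show where the two cases part. On $SU(2)$ one has $y_n=(1-|b|^2)^n$, and $f_N$ converges to $-\log|b|^2$, whose gradient is unbounded near $\mathbb T$. For $q<1$, the functions $f_N$ still diverge on $\mathbb T$, but their commutators with $\mathcal D$ stay bounded.

## 6 Conclusion

No biequivariant Dirac operator with bounded commutators turns $G_q$, $0<q<1$, into a compact quantum metric space, because the classical points are at infinite distance from the Haar state. This separates $q$-deformations from $\theta$-deformations at the metric level. It also shows that an operator of this kind could not replace the twisted commutators of [13].

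We have not described the classes of states at finite mutual distance, nor decided whether the lower bound $\log k$ of section 5.1 is sharp. Operators which are equivariant on one side only are covered just when they satisfy $(H)$.
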